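\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Cc{\mathcal C}
\newcommand\dd{\mathrm{d}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\im{im}
\DeclareMathOperator\cok{coker}

\title[Tjurina numbers and freeness of rational curves]{Tjurina numbers and freeness of rational plane curves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bus\'e, Dimca and Sticlaru proved that pulling back differential forms along a parametrization of a rational plane curve computes its global Tjurina number and detects whether it is free or nearly free. We give a short proof of their theorems, with the same bounds on the degrees. It uses no residues, no duality for the Jacobian module and no dual curves. Beyond linear algebra and differentiation, its only input is Hilbert's syzygy theorem in two variables. The bound on the stability threshold of the Milnor algebra, on which the original proof rests, becomes a corollary.
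\end{abstract}

\maketitle

\section{Introduction}

The global Tjurina number $\tau(\Cc)$ of a plane curve $\Cc:F=0$ and the freeness of $\Cc$ are both defined through the partial derivatives of $F$. A rational curve, however, often comes with a parametrization $\phi:\PP^1\to\PP^2$ and no equation. Bus\'e, Dimca and Sticlaru \cite{BDS} showed that $\phi$ is enough. Let $\phi^j_q$ be the pull-back by $\phi$ of polynomial $j$-forms of degree $q$. Their main theorem \cite[Theorem 4.1]{BDS} states that a rational curve of degree $d\geq3$ satisfies
$$\dim\cok\phi^1_q=\tau(\Cc),\qquad \dim\cok\phi^2_q=\tau(\Cc)-\binom{d-1}{2}\qquad\text{for all } q\geq d,$$
with wider ranges for free and nearly free curves. Two companion results \cite[Theorems 4.2 and 4.5]{BDS} describe the kernels and give a test for freeness and near freeness. The local counterpart of these formulas is in \cite[Theorem 1.1]{DG}.

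The difficulty lies in the range $q\geq d$, which is sharp. The original proof, the only one we know of, first shows that the Hilbert function of the Milnor algebra is constant from degree $2d-3$ on \cite[Theorem 2.11]{BDS}. That step combines residues of rational $2$-forms with a dimension formula from \cite{DSt18} and the self-duality of the Jacobian module \cite{Se,SW}. The result is then transferred to $2$-forms using the degree of the dual curve and the birationality of the Gauss map, and to $1$-forms by the snake lemma. For related regularity bounds, see \cite{EU} and \cite[Section 5]{DSt20}.

In this paper we argue in the opposite direction, starting from $1$-forms. Modulo $F$, the $1$-forms killed by $\phi$ make up a free module of rank at most $d$ over a polynomial ring in two variables. Moving the parametrization to first order produces $d$ independent elements of this module with coefficients of degree $d$. So no basis element has larger degree, and $\dim\cok\phi^1_q$ is constant for $q\geq d$. The rank--nullity theorem and Cartan's formula then identify the constant.

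\medskip

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation, writes $F$ as a determinant and records the Hilbert functions attached to free and nearly free curves.

Section \ref{sec:conormal} contains the new step, Proposition \ref{prop:K}. It uses a special case of the classical fact that the Jacobian ideal lies in the conductor. We prove this case in Lemma \ref{lem:move}, by a differentiation familiar from the theory of equigeneric deformations \cite{DH,DeSe}.

In Section \ref{sec:main} we prove the main theorem, Theorem \ref{thm:main}, and then the three other results of \cite{BDS} quoted above. Two ideas are kept from \cite{BDS}: comparing the gradient of $F$ with the Jacobian minors of $\phi$, and contracting with the Euler vector field. No result of that paper is assumed. Its results on discriminants, dual curves and cuspidal curves are neither needed nor reproved here.

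\section{Preliminaries on parametrized curves and Jacobian syzygies}\label{sec:prelim}

The material of this section is standard, and we include the short proofs.

Set $R=\C[s,t]$ and $S=\C[x,y,z]$. Throughout, $\phi=(f_0,f_1,f_2)$ is a triple of forms in $R$ of degree $d\geq 3$, without common factor, defining a generically one-to-one map of $\PP^1$ onto a curve $\Cc:F=0$. The form $F$ is irreducible. It has degree $d$, since a general line meets $\Cc$ in $d$ points. We put $\delta=(d-1)(d-2)/2$, which is the $\delta$-invariant of $\Cc$ by the genus formula.

\medskip

\noindent{\bf Convention:} Our theorems are invariant under linear changes of $x,y,z$, so we assume that $(0:0:1)\notin\Cc$. Then $f_0$ and $f_1$ are coprime, and we take $F$ monic of degree $d$ in $z$.

\subsection{The coordinate ring and the implicit equation}
Substituting $\phi$ identifies $A=S/(F)$ with a subring of $R$, in such a way that $A_k\subset R_{kd}$. Since $\dim S_k=(k+1)(k+2)/2$ for $k\geq-2$, we have
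\begin{equation}\label{eq:A}
\dim A_k=\dim S_k-\dim S_{k-d}=kd+1-\delta\qquad\text{for } k\geq d-2.
\end{equation}
The ring $P=\C[x,y]$ acts on $A$ and on $R$ through $f_0,f_1$, and $A$ is a free $P$-module with basis $1,z,\dots,z^{d-1}$.

Let $v$ be the column vector formed by the monomials $v_1,\dots,v_d$ of degree $d-1$ in $s,t$. The second claim below is a form of implicitization by moving lines; compare \cite{CSC}.

\begin{lem}\label{lem:det}
The following hold.
\begin{itemize}
\item[i)] The monomials $v_1,\dots,v_d$ are linearly independent over $P$. In particular, the $2d$ products $f_0v_i$, $f_1v_i$ are a basis of $R_{2d-1}$.
\item[ii)] If $X,Y$ are the complex $d\times d$ matrices such that $f_2v=(f_0X+f_1Y)v$, then $F=\det(zI_d-xX-yY)$.
\end{itemize}
\end{lem}

\begin{proof}
A nontrivial homogeneous relation can be written as $\sum_i f_0^if_1^{k-i}w_i=0$, with $w_i\in R_{d-1}$ not all zero. The first nonzero $w_i$ would be divisible by $f_0$, which has degree $d$. This proves i). The determinant in ii) vanishes at $\phi$, because the matrix then kills $v$. So it is a multiple of $F$, and both are forms of degree $d$ with leading term $z^d$.
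\end{proof}

\subsection{Hilbert functions of free and nearly free curves}
Let $J\subset S$ be the ideal generated by the entries of $\nabla F=(F_x,F_y,F_z)$. It contains $F$, by Euler's formula. Write $M(F)=S/J$ for the Milnor algebra and $m(k)=\dim M(F)_k$. As $\Cc$ has finitely many singular points, $m(k)$ is constant for large $k$. This constant is the global Tjurina number $\tau(\Cc)$. The module of Jacobian syzygies is
$$AR(F)=\{\alpha\in S^3:\alpha\cdot\nabla F=0\},$$
graded by the degree of the entries, and $mdr(F)$ is the least degree in which it is nonzero. We have $mdr(F)\geq1$, since otherwise $F$ would be a binary form in suitable coordinates, hence reducible.

\begin{defn}
Let $d_1\leq d_2$. We call $\Cc$ \emph{free} with exponents $(d_1,d_2)$ if $AR(F)$ has a basis of two elements, of degrees $d_1,d_2$. We call it \emph{nearly free} with exponents $(d_1,d_2)$ if $AR(F)$ is presented by generators $r_1,r_2,r_3$ of degrees $d_1,d_2,d_2$ and one homogeneous relation $hr_1+\ell r_2+\ell'r_3=0$, where $\ell,\ell'$ are independent linear forms.
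\end{defn}

In both cases $d_1=mdr(F)$, and the definition gives
\begin{equation}\label{eq:AR}
\dim AR(F)_k=
\begin{cases}
\dim S_{k-d_1}+\dim S_{k-d_2}&\text{(free)},\\
\dim S_{k-d_1}+2\dim S_{k-d_2}-\dim S_{k-d_2-1}&\text{(nearly free)}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:free}
If $\Cc$ is free, then $d_1+d_2=d-1$ and $m(q+d-3)=\tau(\Cc)$ for $q\geq d-d_1-1$. If $\Cc$ is nearly free, then $d_1+d_2=d$ and $m(q+d-3)=\tau(\Cc)$ for $q\geq d-d_1+1$.
\end{lem}

\begin{proof}
We have $m(q+d-3)=\dim S_{q+d-3}-3\dim S_{q-2}+\dim AR(F)_{q-2}$. By \eqref{eq:AR}, this is a polynomial in $q$ for $q\geq d_2$ in the free case, and for $q\geq d_2+1$ in the nearly free case. The polynomial must be the constant $\tau(\Cc)$. Its coefficient of $q$, which is $d-1-d_1-d_2$ in the first case and $d-d_1-d_2$ in the second, therefore vanishes.
\end{proof}

\section{Conormal vectors of a rational curve}\label{sec:conormal}

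In this section we study the vectors orthogonal to the partial derivatives $\phi_s$ and $\phi_t$. There are two obvious ones,
$$n=\phi_s\times\phi_t\in (R_{2d-2})^3\qquad\text{and}\qquad g=(\nabla F)(\phi)\in (A_{d-1})^3,$$
the second because $F(\phi)=0$. We have $n\neq0$, since the image of $\phi:\C^2\to\C^3$ is a surface. The last entry of $g$ is nonzero, since $F$ does not divide $F_z$. Hence $n$ and $g$ are proportional over $\C(s,t)$, and the graded $A$-module
$$K=\{\alpha\in A^3:\alpha\cdot\phi_s=\alpha\cdot\phi_t=0\}$$
is equal to $\{\alpha\in A^3:\alpha\times g=0\}$.

\begin{lem}\label{lem:move}
For every $b\in R_d$, the entries of $bg$ lie in $A_d$. Thus $bg\in K_d$.
\end{lem}

\begin{proof}
Fix $\psi\in(R_d)^3$ and set $\phi^\eps=\phi+\eps\psi=(f_0^\eps,f_1^\eps,f_2^\eps)$. For small $\eps\in\C$, the products $f_0^\eps v_i$, $f_1^\eps v_i$ are still a basis of $R_{2d-1}$. So $f_2^\eps v=(f_0^\eps X^\eps+f_1^\eps Y^\eps)v$, where the complex matrices $X^\eps,Y^\eps$ are holomorphic in $\eps$. As in Lemma \ref{lem:det}, the forms $F^\eps=\det(zI_d-xX^\eps-yY^\eps)\in S_d$ satisfy $F^\eps(\phi^\eps)=0$, and $F^0=F$. Differentiating at $\eps=0$ gives
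$$\psi\cdot g=-\dot F(\phi)\in A_d,\qquad\text{where }\ \dot F=\partial_\eps F^\eps|_{\eps=0}\in S_d.$$
Now take $\psi=(b,0,0)$, $(0,b,0)$ and $(0,0,b)$.
\end{proof}

We use Hilbert's syzygy theorem in the following form \cite[Theorem 1.13 and Chapter 19]{Eis}: the kernel of a homogeneous map between finitely generated graded free $\C[x,y]$-modules has a finite homogeneous basis.

\begin{prop}\label{prop:K}
The $P$-module $K$ has a basis of $d$ homogeneous elements, whose degrees $e_1,\dots,e_d$ are all at most $d$.
\end{prop}

\begin{proof}
The module $K$ is the kernel of the map $\alpha\mapsto\alpha\times g$ on the free $P$-module $A^3$, so it has a homogeneous basis. This basis has at most $d$ elements, because the last coordinate embeds $K$ in $A$. On the other hand, the $d$ vectors $sv_ig$ lie in $K_d$ by Lemma \ref{lem:move}, so they are combinations of the basis elements of degree at most $d$. They are independent over $P$ by Lemma \ref{lem:det}. Hence at least $d$ basis elements have degree at most $d$.
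\end{proof}

\section{Tjurina numbers and freeness from pull-backs of forms}\label{sec:main}

We now turn to differential forms. Let $\Omega^j(\C^2)$ and $\Omega^j(\C^3)$ be the spaces of $j$-forms with polynomial coefficients, graded by giving degree $1$ to each variable and to its differential. Pull-back by $\phi$ defines linear maps
$$\phi^j_q:\Omega^j(\C^3)_q\to\Omega^j(\C^2)_{qd},\qquad j=0,1,2,$$
whose targets have dimensions $qd+1$, $2qd$ and $qd-1$ for $q\geq1$. The image of $\phi^0_q$ is $A_q$. In the bases $\dd x,\dd y,\dd z$ and $\dd y\wedge\dd z,\dd z\wedge\dd x,\dd x\wedge\dd y$, the other two maps are
\begin{align*}
\phi^1_q(\alpha)&=(\alpha(\phi)\cdot\phi_s)\,\dd s+(\alpha(\phi)\cdot\phi_t)\,\dd t, &&\alpha\in(S_{q-1})^3,\\
\phi^2_q(\alpha)&=(\alpha(\phi)\cdot n)\,\dd s\wedge\dd t, &&\alpha\in(S_{q-2})^3.
\end{align*}
Let $\Delta$ be the contraction with the Euler vector field, on either space. It satisfies $\Delta^2=0$ and Cartan's formula
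\begin{equation}\label{eq:cartan}
\dd\Delta\omega+\Delta\dd\omega=(\deg\omega)\,\omega
\end{equation}
for homogeneous $\omega$. Moreover $\Delta\phi^*=d\cdot\phi^*\Delta$, because $\Delta(\dd f_i)=d\cdot f_i$.

\begin{thm}[{\cite[Theorem 4.1]{BDS}}]\label{thm:main}
Let $\phi$ parametrize the rational plane curve $\Cc$ of degree $d\geq3$, and set $c_j(q)=\dim\cok\phi^j_q$.
\begin{itemize}
\item[i)] $c_0(q)=\delta$ for $q\geq d-2$.
\item[ii)] $c_1(q)=\tau(\Cc)$ for $q\geq d$. If $\Cc$ is free, this holds for $q\geq d-2$.
\item[iii)] $c_2(q)=\tau(\Cc)-\delta$ for $q\geq d$. If $\Cc$ is free with exponents $(d_1,d_2)$, this holds for $q\geq d-d_1-1$. If $\Cc$ is nearly free with exponents $(d_1,d_2)$, it holds for $q\geq d-d_1+1$.
\end{itemize}
\end{thm}

\begin{proof}
Claim i) is \eqref{eq:A}. Let $q\geq1$. Since $n$ and $g$ are proportional, $\phi^2_q$ has the same kernel, hence the same rank, as the map
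$$(S_{q-2})^3\to A_{q+d-3},\qquad\alpha\mapsto\alpha(\phi)\cdot g.$$
The cokernel of this map is $M(F)_{q+d-3}$, and its target has dimension $(qd-1)+\delta$ by \eqref{eq:A}. Therefore
\begin{equation}\label{eq:c2}
c_2(q)=m(q+d-3)-\delta\qquad\text{for } q\geq1.
\end{equation}

By \eqref{eq:cartan}, in positive degree we have $\Omega^1=\dd\Omega^0\oplus\Delta\Omega^2$ on both spaces. Hence $\im\phi^1_q=\dd(\im\phi^0_q)\oplus\Delta(\im\phi^2_q)$. As $\dd$ is injective on $\Omega^0(\C^2)_{qd}$ and $\Delta$ is injective on $\Omega^2(\C^2)_{qd}$, we get $c_1(q)=c_0(q)+c_2(q)$. Therefore
\begin{equation}\label{eq:c1}
c_1(q)=m(q+d-3)\qquad\text{for } q\geq d-2.
\end{equation}

Finally, $\im\phi^1_q\cong (A_{q-1})^3/K_{q-1}$. For $q\geq d$, Proposition \ref{prop:K} gives $\dim K_{q-1}=\sum_{i=1}^d(q-e_i)$, so that
$$c_1(q)=2qd-3\big((q-1)d+1-\delta\big)+\sum_{i=1}^d(q-e_i)=3\binom d2-\sum_{i=1}^de_i .$$
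This does not depend on $q$, and \eqref{eq:c1} for large $q$ shows that it equals $\tau(\Cc)$. This proves ii) for $q\geq d$, and iii) follows by subtracting $c_0(q)=\delta$. The ranges for free and nearly free curves follow from \eqref{eq:c2}, \eqref{eq:c1} and Lemma \ref{lem:free}, since $d_1\geq1$.
\end{proof}

We can now deduce the result from which the original proof starts. Let $N(F)=J^{\rm sat}/J$, where the saturation is taken with respect to $(x,y,z)$.

\begin{cor}[{\cite[Theorem 2.11]{BDS}}]\label{cor:st}
One has $m(k)=\tau(\Cc)$ for $k\geq2d-3$, and $N(F)_k=0$ for $k\leq d-3$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:c1} and Theorem \ref{thm:main} ii). For the second, let $H\in R$ be the greatest common divisor of the entries of $g$. Then $n$ is a polynomial multiple of $g/H$, so $\deg H\geq d(d-1)-(2d-2)>d(d-3)$. If $u\in J^{\rm sat}_k$, then $H$ divides $f_0^iu(\phi)$ and $f_1^iu(\phi)$ for large $i$, hence it divides $u(\phi)\in R_{kd}$. For $k\leq d-3$ this forces $u(\phi)=0$, and then $u=0$ because $k<d$.
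\end{proof}

For the kernels, let $\tilde\Omega^\bullet$ be the quotient of the algebra $\Omega^\bullet(\C^3)$ by the ideal generated by $F$ and $\dd F$. Denote by $\tilde\phi^j_q:\tilde\Omega^j_q\to\Omega^j(\C^2)_{qd}$ the map induced by $\phi^j_q$.

\begin{thm}[{\cite[Theorem 4.2]{BDS}}]\label{thm:ker}
Let $\phi$ and $\Cc$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[i)] $\tilde\phi^0_q$ is injective for every $q$.
\item[ii)] $\dim\ker\tilde\phi^1_q=\tau(\Cc)$ for $q\geq2d-2$.
\item[iii)] $\dim\ker\tilde\phi^2_q=2\tau(\Cc)$ for $q\geq2d$. If $\Cc$ is free, this holds for $q\geq2d-2$.
\end{itemize}
\end{thm}

\begin{proof}
Claim i) is the inclusion $A\subset R$. Let $q\geq2d-2$. By \eqref{eq:A}, the space $\tilde\Omega^1_q=(A_{q-1})^3/A_{q-d}\,g$ has dimension $2qd$, the same as the target of $\tilde\phi^1_q$. So $\dim\ker\tilde\phi^1_q=c_1(q)=\tau(\Cc)$.

The ideal $(F,\dd F)$ is stable under $\dd$ and $\Delta$, so the complex $(\tilde\Omega^\bullet_q,\dd)$ is exact by \eqref{eq:cartan}. Since $\tilde\Omega^0_q=A_q$ and $\tilde\Omega^3_q=M(F)_{q-3}$, we get
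$$\dim\tilde\Omega^2_q=2qd-(qd+1-\delta)+m(q-3)=(qd-1)+\delta+m(q-3).$$
Thus $\dim\ker\tilde\phi^2_q=c_2(q)+\delta+m(q-3)=\tau(\Cc)+m(q-3)$. The last term is $\tau(\Cc)$ for $q\geq2d$ by Corollary \ref{cor:st}, and for $q\geq2d-2$ in the free case by Lemma \ref{lem:free}.
\end{proof}

\begin{exmp}
Take the cuspidal cubic $F=z^3-xy^2$, with $\phi=(s^3,t^3,st^2)$. For $k\geq1$, the space $A_k$ is spanned by all monomials of degree $3k$ except $s^{3k-1}t$, and $g=t^3(-t^3,-2s^3,3s^2t)$. It follows that $K_1=0$ and $\dim K_k=3k-4$ for $k\geq2$. Hence $(e_1,e_2,e_3)=(2,2,3)$ and $\tau(\Cc)=9-7=2$, whereas $c_1(2)=3$. So the bound $d$ cannot be lowered in Proposition \ref{prop:K} or in Theorem \ref{thm:main} ii). Examples of higher degree are given in \cite[Example 4.3]{BDS}.
\end{exmp}

It remains to prove the test for freeness. In \cite{BDS}, its last two parts are quoted from \cite[Theorem 4.1]{Di}. We prove them directly, by pairing syzygies with one of minimal degree. This pairing goes back to \cite{dPW}, and its image is the Bourbaki ideal studied in \cite[Section 3]{DSt20} and \cite{JNS}. Set
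$$ARE(F)=\{\alpha\in S^3:\alpha\cdot\nabla F\in(F)\}.$$

\begin{thm}[{\cite[Theorem 4.5]{BDS}}]\label{thm:test}
For $q\geq0$ let $a(q)=\dim\ker\phi^2_{q+2}$, and let $r=mdr(F)$. Then
$$a(q)=\dim ARE(F)_q=\binom{q+1}2+\dim AR(F)_q,$$
and the following hold.
\begin{itemize}
\item[i)] $a(q)=\binom{q+1}2$ for $0\leq q<r$, while $a(r)>\binom{r+1}2$.
\item[ii)] $\Cc$ is free if and only if $2r\leq d-1$ and $a(d-r-1)=\binom{d-r}2+\binom{d-2r+1}2+1$.
\item[iii)] $\Cc$ is nearly free if and only if $2r\leq d$ and $a(d-r)=\binom{d-r+1}2+\binom{d-2r+2}2+2$.
\end{itemize}
\end{thm}

\begin{proof}
The kernel of $\phi^2_{q+2}$ is defined by $\alpha(\phi)\cdot g=0$, so it is $ARE(F)_q$. Euler's formula gives $ARE(F)=S\cdot(x,y,z)\oplus AR(F)$. This proves the formula for $a(q)$ and claim i). The conditions in ii) and iii) are necessary by \eqref{eq:AR} and Lemma \ref{lem:free}.

For their sufficiency, pick $0\neq\rho\in AR(F)_r$. The entries of $\rho$ have no common factor, by minimality of $r$. Neither do those of $\nabla F$, since the singular locus is finite. For $\theta\in AR(F)$, the vector $\rho\times\theta$ is proportional to $\nabla F$, so $\rho\times\theta=\beta(\theta)\nabla F$ with $\beta(\theta)\in S$. The $S$-linear map $\beta$ has kernel $S\rho$, and its image is a homogeneous ideal $B$. Thus
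$$\dim AR(F)_k=\dim S_{k-r}+\dim B_{k+r-d+1}.$$
The condition in ii) therefore gives $B_0\neq0$. Then $\rho$ and a homogeneous $\sigma$ with $\beta(\sigma)=1$ form a basis of $AR(F)$, and $\Cc$ is free.

The condition in iii) gives $\dim B_1=2$, so $B\neq S$. Choose $\sigma,\sigma'\in AR(F)_{d-r}$ such that $\ell=\beta(\sigma)$ and $\ell'=\beta(\sigma')$ span $B_1$. As $\ker\beta=S\rho$, there is a relation
\begin{equation}\label{eq:rel}
\ell'\sigma-\ell\sigma'=h\rho .
\end{equation}
Here $h\notin(\ell,\ell')$. Indeed, if $h=w\ell'-w'\ell$, then $\ell'(\sigma-w\rho)=\ell(\sigma'-w'\rho)$, and $(\sigma-w\rho)/\ell$ is a syzygy that $\beta$ maps to $1$.

Now let $b=\beta(\theta)\in B$. Write $\ell\theta-b\sigma=u\rho$ and $\ell'\theta-b\sigma'=u'\rho$ with $u,u'\in S$. Eliminating $\theta$ gives $bh=\ell u'-\ell'u$, so $b$ lies in the prime ideal $(\ell,\ell')$. Hence $B=(\ell,\ell')$, and $\rho,\sigma,\sigma'$ generate $AR(F)$. Applying $\beta$ to any relation among them shows that its coefficients on $\sigma,\sigma'$ are a multiple of $(\ell',-\ell)$, so the relation is a multiple of \eqref{eq:rel}. Thus $\Cc$ is nearly free with exponents $(r,d-r)$.
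\end{proof}

\end{document}
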